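\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\MT}{\mathbf{MT}PL(d)}
\newcommand{\AGr}{A\mathrm{Gr}^{+}_d(\R^N)_{\bullet}}
\newcommand{\Pln}{\Pi_d(\R^N)_{\bullet}}
\newcommand{\Lf}{\Psi^{\mathrm{lf}}_d(\R^N)_{\bullet}}
\newcommand{\All}{\Psi_d(\R^N)_{\bullet}}

\title[The PL cobordism category via conical extensions]{The homotopy type of the PL cobordism category via conical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

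\begin{document}

\begin{abstract}
G\'omez L\'opez identified the spectrum of PL manifolds $\Psi_d$ with the PL Madsen-Tillmann spectrum $\MT$, and deduced that $B\mathsf{Cob}^{\mathrm{PL}}_d\simeq\Omega^{\infty-1}\MT$. We give a short proof of this identification. It uses only triangulations, simplicial approximation, and the fact that PL maps are locally conical. The Kuiper-Lashof theorem, isotopy extension, and unknotting theorems are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the computation of the homotopy type of the piecewise linear cobordism category. For smooth manifolds, Galatius, Madsen, Tillmann, and Weiss \cite{GMTW} obtained a weak equivalence
\[
B\mathsf{Cob}_d\simeq\Omega^{\infty-1}\mathbf{MT}O(d).
\]
The later proof of Galatius and Randal-Williams \cite{GRW}, based on \cite{Ga}, has two halves. One first compares the cobordism category with a spectrum of manifolds, and then deforms that spectrum onto a spectrum of planes. G\'omez L\'opez carried out both halves in the PL category. The first half, which we quote, concerns a spectrum $\Psi_d$ whose $N$-th level is a space of $d$-dimensional PL submanifolds of $\R^N$.

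\begin{mainthm}[\cite{GL1}]\label{thmA}
The space $B\mathsf{Cob}^{\mathrm{PL}}_d$ is weakly equivalent to $\Omega^{\infty-1}\Psi_d$.
\end{mainthm}

The second half is the main theorem of \cite{GL2}, and it is the result that we reprove. The levels $\AGr$ of the PL Madsen-Tillmann spectrum are spaces of PL planes with a marked point.

\begin{mainthm}\label{thmB}
For every $d\geq0$, the map $\MT\to\Psi_d$ which forgets the marked points is a weak equivalence of spectra.
\end{mainthm}

As in \cite{GL2}, the two theorems together determine the homotopy type of the cobordism category.

\begin{mainthm}\label{thmC}
The space $B\mathsf{Cob}^{\mathrm{PL}}_d$ is weakly equivalent to $\Omega^{\infty-1}\MT$.
\end{mainthm}

The proof of Theorem \ref{thmB} in \cite{GL2} uses the Kuiper-Lashof theorem for microbundles and for microbundle pairs, parametrized isotopy extension, Zeeman's unknotting theorem, Hudson's theorem that concordance implies isotopy, and regular neighborhoods. It passes through a Grassmannian of germs, spaces of manifolds with normal data, and spherical fibrations. Our proof uses none of these. It rests on the following observation: near a point, a family of PL embeddings is homogeneous \emph{jointly in the parameter and the space variable}, so it extends along rays to a family of homeomorphisms of all of $\R^N$.

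Here is an outline. We call a family of manifolds \emph{planar} if, wherever it is non-empty, it is a bundle of unknotted planes. Let $W$ be a locally flat family over a compact base.
\begin{itemize}
\item[(i)] Locally in the base, extension along rays gives global coordinates on $\R^N$ in which $W$, near the origin, is a family of parallel affine planes.
\item[(ii)] In these coordinates, we stretch a small cube until it fills $\R^N$. This makes $W$ planar over a piece of the base and does not change it near the origin.
\item[(iii)] A second extension along rays shows that the stretching preserves planarity where it already holds. We can therefore treat the pieces of the base one after another.
\end{itemize}

Writing $\Pln$ and $\Lf$ for the spaces of planar and of locally flat families, we factor the $N$-th level of the map in Theorem \ref{thmB} as
\begin{equation}\label{chain}
\AGr\xrightarrow{\ (1)\ }\Pln\xrightarrow{\ (2)\ }\Lf\xrightarrow{\ (3)\ }\All .
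\end{equation}
In Section \ref{sec.spaces}, we define these spaces and check that (1) is a trivial fibration and that the maps (3) form a stable equivalence. Section \ref{sec.cones} contains the extension along rays. In Section \ref{sec.scanning}, we carry out steps (ii) and (iii) and conclude that (2) is a weak equivalence.

In particular, $\AGr\to\Lf$ is a weak equivalence in every codimension. If $N-d\geq3$, the map (3) is the identity by classical results, which \cite{GL2} also takes as background. So we recover the levelwise form of the theorem of \cite{GL2} as well (\S\ref{sec.levels}). Theorem \ref{thmB} does not depend on these classical results.

Several of our ingredients are borrowed. The spectra are those of \cite{GL1,GL2}, and scanning comes from \cite{Ga,GRW,Hat}. Kuiper and Lashof \cite{KL1,KL2} compare germs with global homeomorphisms by extending germs and by contracting the group of homeomorphisms fixed near the origin. Lemma \ref{cone} is an elementary version of their extension result which is only local in the parameter, and the conjugation in Lemma \ref{key} is the Alexander-type trick behind such contractions. The stable flattening in Proposition \ref{stable} is Klee's trick \cite{Kl} with parameters. Chart-by-chart induction is familiar from \cite{Gr}, and relative concordance arguments from \cite{MW}. Our contribution is to arrange the proof so that extensions which are local in the parameter suffice. This is special to the PL category, and we do not treat topological manifolds, for which see \cite{GLK,GL2}.

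\subsection{Conventions from piecewise linear topology}

PL spaces are second countable, locally compact polyhedra; see \cite{RS,Hu2}. We put $I=[0,1]$ and $B_\epsilon=(-\epsilon,\epsilon)^N$. We assume $N\geq d$ and identify $\R^d$ with $\R^d\times\{\zero\}\subseteq\R^N$.

A map is \emph{over $P$} if it commutes with the projections to $P$. We then write it as $g(x,y)=(x,g_x(y))$. An \emph{automorphism over $P$} is a PL homeomorphism of $P\times\R^N$ over $P$. Two subsets \emph{agree near $A$} if they have the same intersection with some neighborhood of $A$.

We will use the following fact twice.
\begin{itemize}
\item[(E)] A PL section of a PL $\R^d$-bundle over $V$, given on a closed PL subspace $Y\subseteq V$, extends to a PL section on $V$.
\end{itemize}
To see this, triangulate $V$ so that $Y$ is a subcomplex and the bundle is trivial over each simplex. Then extend over one skeleton at a time, by coning off PL maps $\partial\sigma\to\R^d$.

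\section{Spaces of PL manifolds and spaces of planes}\label{sec.spaces}

\subsection{Families and their spectra}

\begin{definition}
A \emph{family} over a PL space $P$ is a closed PL subspace $W\subseteq P\times\R^N$ whose projection to $P$ is a PL submersion of codimension $d$. This means that each point of $W$ lies in the image of an open PL embedding $V\times\R^d\to W$ over an open set $V\subseteq P$. We write $W_x\subseteq\R^N$ for the fiber over $x$ and $W_V$ for the restriction over $V$. The \emph{support} of $W$ is the open set $\{x\mid W_x\neq\varnothing\}$. We call $W$
\begin{itemize}
\item[$\cdot$] \emph{locally flat} if each point of $W$ has an open neighborhood $O\subseteq P\times\R^N$ with an open PL embedding $\psi:O\to P\times\R^N$ over $P$ such that $\psi^{-1}(P\times\R^d)=W\cap O$;
\item[$\cdot$] \emph{planar} if each point of the support has an open neighborhood $V$ with an automorphism $g$ over $V$ such that $g(W_V)=V\times\R^d$;
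\item[$\cdot$] \emph{horizontal} if its non-empty fibers are $W_x=\R^d\times\{v(x)\}$ for a PL map $v$ from the support to $\R^{N-d}$.
\end{itemize}
\end{definition}

Horizontal families are planar, and planar families are locally flat. The empty family is horizontal. Being a family, being locally flat, and being planar are local conditions on $P$, and they are preserved by automorphisms and by pull-back along PL maps. We say that $W$ is \emph{planar near} a subset of $P$ if it is planar over an open neighborhood of that subset.

\begin{definition}
A \emph{marking function} for a family $W$ with support $V$ is a continuous map $f:P\to\R^N\cup\{\infty\}$ such that $f^{-1}(\R^N)=V$, the restriction $f|_V$ is PL, $f(x)\in W_x$ for all $x\in V$, and $f(x)=\zero$ whenever $\zero\in W_x$.
\end{definition}

\begin{definition}
The $p$-simplices of the simplicial sets $\All\supseteq\Lf\supseteq\Pln$ are, respectively, all families, the locally flat families, and the planar families over $\Delta^p$. A $p$-simplex of $\AGr$ is a planar family over $\Delta^p$ together with a marking function. All four simplicial sets are pointed by the empty family.
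\end{definition}

\begin{remark}
The definition of $\AGr$ in \cite{GL2} asks that $(V\times\R^N,W)$ be a PL $(\R^N,\R^d)$-bundle over the support $V$, with the graph of $f$ as its zero-section. This is the same condition: a trivialization $g_x$ can be replaced by $g_x-g_x(f(x))$.
\end{remark}

Following \cite{GL2}, let $S^1$ be the simplicial set of continuous maps $g:\Delta^p\to\R\cup\{\infty\}$ which are PL where they are finite. The structure map $S^1\wedge\All\to\Psi_d(\R^{N+1})_\bullet$ of the spectrum $\Psi_d$ sends $(g,W)$ to
\[
W+g=\{(x,y,g(x))\mid (x,y)\in W,\ g(x)\neq\infty\}.
\]
Over the open set where $g$ is finite, a translation carries $W+g$ to $W\times\{0\}$. Hence the locally flat and the planar families form subspectra $\Psi_d^{\mathrm{lf}}$ and $\Pi_d$. If $f$ marks $W$, then $(f,g)$, read as $\infty$ when either entry is $\infty$, marks $W+g$. This makes the spaces $\AGr$ into a spectrum, the \emph{PL Madsen-Tillmann spectrum} $\MT$. Thus (\ref{chain}) is the $N$-th level of a sequence of maps of spectra.

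A map of spectra is a weak equivalence if it induces isomorphisms on the groups $\pi_kE=\operatorname{colim}_N\pi_{k+N}|E_N|$. The level at which the spectra begin plays no role.

\subsection{Removing marking functions}

\begin{proposition}\label{marking}
The forgetful map $\AGr\to\Pln$ is a trivial Kan fibration.
\end{proposition}

\begin{proof}
Let $W$ be a planar family over $\Delta^p$ with support $V$. We must extend a given marking function from $\partial\Delta^p$ to $\Delta^p$. The set $Z=\{x\mid\zero\in W_x\}$ is a closed PL subspace of $V$. The given function on $V\cap\partial\Delta^p$ and the constant function $\zero$ on $Z$ agree on the overlap. Together they define a PL section of the $\R^d$-bundle $W\to V$ over a closed PL subspace. Extend it to a section $x\mapsto(x,f(x))$ on $V$ by (E), and put $f=\infty$ outside $V$.

It remains to check continuity at a point $x\notin V$. Since $W$ is closed and $W_x=\varnothing$, any compact subset of $\R^N$ misses all fibers sufficiently close to $x$. Hence $f$ tends to $\infty$ at $x$.
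\end{proof}

\subsection{Local flatness after stabilization}

\begin{proposition}\label{stable}
The inclusion $\Psi_d^{\mathrm{lf}}\hookrightarrow\Psi_d$ is a weak equivalence of spectra.
\end{proposition}

\begin{proof}
We claim that, for any family $W$ over $P$, the family $W\times\{\zero\}\subseteq P\times\R^N\times\R^d$ is locally flat. Take a submersion chart $V\times\R^d\to W$, written $(x,u)\mapsto(x,a(x,u))$, and an open set $O\subseteq V\times\R^N$ such that $W\cap O$ is its image. By (E), there is a PL map $b:O\to\R^d$ with $b(x,a(x,u))=u$. Define
\[
\psi:O\times\R^d\to V\times\R^d\times\R^N,\qquad
\psi(x,y,z)=(x,\,u,\,y-a(x,u)),\quad\text{where } u=z+b(x,y).
\]
This is a composite of two shears, so it is an open PL embedding over $P$. If its last component vanishes, then $(x,y)\in W$ and $b(x,y)=u$, so $z=\zero$. Conversely, it vanishes if $(x,y)\in W$ and $z=\zero$. This proves the claim.

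It follows that the $d$-fold structure map of $\Psi_d$ takes values in $\Psi^{\mathrm{lf}}_d(\R^{N+d})_\bullet$. So every homotopy class in a level of $\Psi_d$, and every null-homotopy, lies in $\Psi_d^{\mathrm{lf}}$ after $d$ further stabilizations. The inclusion is therefore surjective and injective on each $\pi_k$.
\end{proof}

\subsection{Concordances and homotopies}\label{sec.conc}

A \emph{concordance} between two families over $P$ is a family over $P\times I$ which restricts to them over $P\times\{0\}$ and $P\times\{1\}$.

Let $K$ be a finite ordered simplicial complex, with associated simplicial set $K_\bullet$. Restricting a locally flat family over $|K|$ to the simplices of $K$ gives a \emph{classifying map} $K_\bullet\to\Lf$. In the same way, a locally flat concordance gives a homotopy $K_\bullet\times\Delta^1_\bullet\to\Lf$ between the classifying maps of its ends. If the concordance is planar over $|J|\times I$ for a subcomplex $J$, this homotopy keeps $J_\bullet$ inside $\Pln$.

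The next lemma is a routine consequence of simplicial approximation. We prove it in Appendix \ref{appendix}.

\begin{lemma}\label{represent}
Let $p\geq0$. Every map of pairs $(D^p,\partial D^p)\to(|\Lf|,|\Pln|)$ is homotopic, as a map of pairs, to the classifying map of a locally flat family over $D^p$ which is planar near $\partial D^p$, for some ordered triangulation of $D^p$.
\end{lemma}

\section{Conical extensions}\label{sec.cones}

Throughout this section, we fix a point $x_0\in P$ and write $w=(x_0,\zero)\in P\times\R^N$.

\begin{lemma}\label{cone}
Let $\psi$ be an open PL embedding over $P$ from a neighborhood of $w$ into $P\times\R^N$, with $\psi(w)=w$. Then there are an open neighborhood $V$ of $x_0$ and an automorphism $\bar\psi$ over $V$ which equals $\psi$ near $w$. If $\psi^{-1}(P\times\R^d)$ agrees with $P\times\R^d$ near $w$, then $\bar\psi$ can be chosen with $\bar\psi(V\times\R^d)=V\times\R^d$.
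\end{lemma}

\begin{proof}
Place the star of $x_0$ in some $\R^m$ with $x_0$ at the origin, and let $C$ be the union of the rays from the origin which it spans (so $C=\{\zero\}$ if $x_0$ is isolated). Since $P$ and $C$ are identified near $x_0$, we may assume $P=C$. Then $C\times\R^N$ is a cone with vertex $w$.

Triangulate a compact neighborhood of $w$, with $w$ as a vertex, so that $\psi$ is affine on each simplex. The simplices containing $w$ span finitely many cones which cover $C\times\R^N$, and on each of them $\psi$ agrees near $w$ with a linear map. Thus
\[
\bar\psi(z)=s^{-1}\psi(sz)\qquad\text{for all sufficiently small } s>0
\]
defines a PL self-map of $C\times\R^N$ which equals $\psi$ near $w$. It is a map over $C$, because the projection to $C$ commutes with scaling. The same construction applied to $\psi^{-1}$ gives its inverse.

Under the last hypothesis, for small $s$ we have $\psi(sz)\in C\times\R^d$ if and only if $sz\in C\times\R^d$. As $C\times\R^d$ is invariant under scaling, $\bar\psi$ maps it onto itself.
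\end{proof}

The two statements in Lemma \ref{cone} give existence and uniqueness of planar models for a family near $w$.

\begin{lemma}\label{model}
Let $W$ be a locally flat family over $P$. There are an open neighborhood $V$ of $x_0$, an automorphism $h$ over $V$ which fixes $V\times\{\zero\}$, and a horizontal family $L$ over $V$, such that $h(W_V)$ agrees with $L$ near $V\times\{\zero\}$.
\end{lemma}

\begin{proof}
It is enough to obtain agreement near $w$, since we can then shrink $V$. If $w\notin W$, take $h=\mathrm{id}$ and $L=\varnothing$. If $w\in W$, take a chart $\psi$ at $w$ as in the definition of local flatness. After a translation along $\R^d$, we have $\psi(w)=w$. Let $\bar\psi$ be given by Lemma \ref{cone}, and set
\[
h_x(y)=\bar\psi_x(y)-\bar\psi_x(\zero),\qquad L_x=\R^d-\bar\psi_x(\zero).\qedhere
\]
\end{proof}

\begin{lemma}\label{unique}
Let $W$ and $L$ be planar families over $P$ which contain $w$ and agree near $w$. There are an open neighborhood $V$ of $x_0$ and an automorphism $k$ over $V$ such that $k$ is the identity near $w$ and $k(W_V)=L_V$.
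\end{lemma}

\begin{proof}
Over a neighborhood $V$ of $x_0$, choose automorphisms $g_1,g_2$ with $g_1(W_V)=g_2(L_V)=V\times\R^d$. After translations along $\R^d$, both fix $w$. Put $\psi=g_2g_1^{-1}$. Then $\psi^{-1}(V\times\R^d)=g_1(L_V)$ agrees near $w$ with $g_1(W_V)=V\times\R^d$. After shrinking $V$, Lemma \ref{cone} gives an automorphism $\bar\psi$ which preserves $V\times\R^d$ and equals $\psi$ near $w$. Take $k=g_2^{-1}\bar\psi g_1$.
\end{proof}

\section{Scanning onto spaces of planes}\label{sec.scanning}

\subsection{An explicit scanning map}

Fix a non-decreasing PL function $\theta:[0,1)\to[0,\infty)$ which vanishes on $[0,\frac12]$ and tends to $\infty$ at $1$. For instance, interpolate linearly between the values $\theta(1-2^{-n})=n-1$, $n\geq1$. Given $\epsilon>0$, put
\[
\phi_t(s)=s+\operatorname{sgn}(s)\,\theta\big(\min(t,|s|/\epsilon)\big).
\]
This function is defined and PL on the open set of those $(t,s)\in I\times\R$ with $t<1$ or $|s|<\epsilon$. Each $\phi_t$ is a strictly increasing map of its domain onto $\R$. Hence $(t,s)\mapsto(t,\phi_t(s))$ is a PL homeomorphism from this open set onto $I\times\R$.

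Applying $\phi_t$ to each of the $N$ coordinates gives a PL homeomorphism over $I$
\[
\Phi:D\longrightarrow I\times\R^N,\qquad D=\big([0,1)\times\R^N\big)\cup\big(\{1\}\times B_\epsilon\big).
\]
The set $D$ is open in $I\times\R^N$, and we denote its fibers by $D_t$. Note that $\Phi_0$ is the identity, and that every $\Phi_t$ is the identity on $B_{\epsilon/2}$.

\begin{definition}
For a family $W$ over $P$, its \emph{$\epsilon$-scanning} $S_\epsilon W$ is the family over $P\times I$ with fibers
\[
(S_\epsilon W)_{(x,t)}=\Phi_t(W_x\cap D_t).
\]
\end{definition}

Thus $S_\epsilon W$ is obtained by intersecting the constant concordance on $W$ with the open set $P\times D$, and then applying a PL homeomorphism of $P\times D$ onto $P\times I\times\R^N$ over $P\times I$. So it is indeed a family, and it is locally flat if $W$ is. It is a concordance which starts at $W$ and is constant inside $B_{\epsilon/2}$. Since $\Phi$ acts on each coordinate separately, \emph{the $\epsilon$-scanning of a horizontal family is horizontal}.

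The following lemma is step (iii) of the outline.

\begin{lemma}\label{key}
Let $W$ be a family over $P$ which is planar near $x_0$ and which agrees near $w=(x_0,\zero)$ with a horizontal family $L$. There are an open neighborhood $V$ of $x_0$ and an $\epsilon_0>0$ such that $S_\epsilon W$ is planar over $V\times I$ for all $\epsilon\leq\epsilon_0$.
\end{lemma}

\begin{proof}
We may assume that $W$ is planar.

\textit{Case 1: $w\notin W$.} Choose $V$ and $\epsilon_0$ so that $W$ misses $V\times B_{\epsilon_0}$. For $\epsilon\leq\epsilon_0$, the family $S_\epsilon W$ is empty over $V\times\{1\}$. Over $V\times[0,1)$, it is the image of the constant concordance under an automorphism. It is therefore planar over $V\times I$.

\textit{Case 2: $w\in W$.} Take $V$ and $k$ from Lemma \ref{unique}. After shrinking $V$, we may assume that $k$ is the identity on $V\times B_{\epsilon_0}$ for some $\epsilon_0>0$. For $\epsilon\leq\epsilon_0$, each $k_x$ maps both $\R^N$ and $B_\epsilon$ onto themselves, so it maps each $D_t$ onto itself. Consequently,
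\[
(x,t,y)\longmapsto\big(x,\,t,\,\Phi_t\,k_x\,\Phi_t^{-1}(y)\big)
\]
is an automorphism over $V\times I$. It carries $S_\epsilon(W_V)$ onto $S_\epsilon(L_V)$, which is horizontal and hence planar.
\end{proof}

\subsection{Concordances to planar families}

\begin{proposition}\label{deform}
Let $P$ be a compact PL space, $Q\subseteq P$ a closed subset, and $W$ a locally flat family over $P$ which is planar near $Q$. There are families $W=W^0,W^1,\ldots,W^n$ over $P$ such that $W^n$ is planar, and such that $W^{i-1}$ and $W^i$ are joined by a locally flat concordance which is planar near $Q\times I$, for $1\leq i\leq n$.
\end{proposition}

\begin{proof}
By compactness, we can choose finitely many triples $(V_i,h_i,L_i)$ as in Lemma \ref{model}, and compact sets $A_i\subseteq V_i$ with $P=A_1\cup\dots\cup A_n$. Put $Q_0=Q$ and $Q_i=Q_{i-1}\cup A_i$. We construct locally flat families $W^i$ by induction, subject to the condition
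\begin{itemize}
\item[$(\ast_i)$] $W^i$ agrees with $W$ near $P\times\{\zero\}$, and is planar near $Q_i$.
\end{itemize}
Condition $(\ast_0)$ holds by hypothesis, and $(\ast_n)$ implies that $W^n$ is planar.

Suppose that $W^{i-1}$ has been constructed, and write $V,h,L,A$ for $V_i,h_i,L_i,A_i$. Let $X=h(W^{i-1}_V)$. By $(\ast_{i-1})$, and because $h$ fixes $V\times\{\zero\}$, the family $X$ agrees with $L$ near $V\times\{\zero\}$ and is planar near $Q_{i-1}\cap V$. Choose a PL function $\lambda:P\to I$ which equals $1$ near $A$ and vanishes outside a compact set $T\subseteq V$. Since $T$ and $T\cap Q_{i-1}$ are compact, Lemma \ref{key} lets us choose $\epsilon>0$ so small that
\begin{itemize}
\item[(a)] $X$ and $L$ have the same intersection with $T\times B_\epsilon$;
\item[(b)] $S_\epsilon X$ is planar near $(T\cap Q_{i-1})\times I$.
\end{itemize}
Define $\widehat W$ over $P\times I$ by
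\[
\widehat W_{(x,t)}=
\begin{cases}
h_x^{-1}\big((S_\epsilon X)_{(x,\,\min(t,\lambda(x)))}\big) & \text{if } x\in V,\\[2pt]
W^{i-1}_x & \text{if } x\in P-T.
\end{cases}
\]
The two formulas agree for $x\in V-T$, where $\lambda=0$. Each defines a locally flat family over an open subset of $P\times I$. So $\widehat W$ is a locally flat concordance starting at $W^{i-1}$, and we let $W^i$ be its other end.

This concordance is planar near $Q_{i-1}\times I$. Indeed, over points of $T\cap Q_{i-1}$ this follows from (b) and the first formula, and over points of $Q_{i-1}-T$ it follows from the second formula. In particular, $W^i$ is planar near $Q_{i-1}$.

Over the interior of $\lambda^{-1}(1)$, condition (a) gives $h_x(W^i_x)=\Phi_1(L_x\cap B_\epsilon)$, and these are the fibers of a horizontal family. Hence $W^i$ is planar near $A$ too. Finally, $W^i$ and $W^{i-1}$ agree on $h^{-1}(V\times B_{\epsilon/2})$ and over $P-T$, so they agree near $P\times\{\zero\}$. This proves $(\ast_i)$.
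\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{flat}
For all $N\geq d\geq0$, both maps $\AGr\to\Pln\hookrightarrow\Lf$ are weak homotopy equivalences.
\end{theorem}

\begin{proof}
The first map was treated in Proposition \ref{marking}. For the second, it suffices to show that, for every $p\geq0$, every map $(D^p,\partial D^p)\to(|\Lf|,|\Pln|)$ is homotopic, as a map of pairs, to a map into $|\Pln|$. By Lemma \ref{represent}, we may assume that the map classifies a locally flat family which is planar near $\partial D^p$. Apply Proposition \ref{deform} with $P=D^p$ and $Q=\partial D^p$. By \S\ref{sec.conc}, the resulting concordances give homotopies of maps of pairs which end at the classifying map of a planar family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The forgetful map is the composite $\MT\to\Psi_d^{\mathrm{lf}}\hookrightarrow\Psi_d$. The first map is a levelwise weak equivalence by Theorem \ref{flat}, and the second is a weak equivalence by Proposition \ref{stable}.
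\end{proof}

\subsection{The individual levels}\label{sec.levels}

In \cite{GL2}, the spectra are compared level by level, under the standing assumptions $d\geq1$ and $N\geq2d+2$. These imply $N-d\geq3$, and it is recalled at the outset of that paper that families are then automatically locally flat. This is a consequence of two classical theorems, both for $N-d\geq3$.
\begin{itemize}
\item[$\cdot$] (Hudson \cite{Hu1}.) If $A$ is a PL ball, $x_0\in A$, and $F:A\times[-1,1]^d\to A\times\R^N$ is a PL embedding over $A$, then there is an automorphism $H$ over $A$ with $F_x=H_x\circ F_{x_0}$ for all $x\in A$.
\item[$\cdot$] (Zeeman \cite{Ze}.) A $d$-dimensional PL submanifold of $\R^N$ is locally flat at each of its interior points.
\end{itemize}
Indeed, given a point of a family over $\Delta^p$, restrict a submersion chart centered at that point to $A\times[-1,1]^d$, where $A$ is a PL ball neighborhood in $\Delta^p$. The first theorem makes the family constant near the point, and the second then flattens it. So $\Lf=\All$, and Theorem \ref{flat} reads as follows.

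\begin{theorem}
If $N-d\geq3$, the forgetful map $\AGr\to\All$ is a weak homotopy equivalence. \qed
\end{theorem}

\appendix

\section{Simplicial approximation and collars}\label{appendix}

We use simplicial approximation in the following form, which follows from Kan's results on the functor $\mathrm{Ex}^\infty$ \cite{Kan}. If $Y\subseteq X$ are simplicial sets, then every map $(D^p,\partial D^p)\to(|X|,|Y|)$ is homotopic, as a map of pairs, to the realization of a simplicial map $(K_\bullet,J_\bullet)\to(X,Y)$, for some ordered triangulation $(K,J)$ of $(D^p,\partial D^p)$.

Such a simplicial map only supplies a family over each simplex. To join these families together, we insert collars by the following standard construction.

\begin{lemma}\label{collar}
For a finite simplicial complex $K$, there is a PL homotopy $R:|K|\times I\to|K|$ from the identity to a map $r$ such that, for every closed simplex $\sigma$ of $K$, we have $R(\sigma\times I)\subseteq\sigma$, and $r$ maps a neighborhood of $\sigma$ into $\sigma$.
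\end{lemma}

\begin{proof}
The vertices of the second barycentric subdivision $K''$ are the non-empty chains $F$ of simplices of $K$. Let $r(F)$ be the barycenter of the smallest simplex in $F$. Suppose that a simplex $\tau=(F_0\subset\dots\subset F_m)$ of $K''$ meets $\sigma$. Then some vertex $F_j$ lies in $\sigma$, so $F_0$ consists of faces of $\sigma$. Every $F_i$ contains $F_0$, so its smallest simplex is a face of $\sigma$. Thus $r$ sends all vertices of $\tau$ into $\sigma$. It follows that $r$ extends linearly over the simplices of $K''$, and that it maps the union of the simplices which meet $\sigma$ into $\sigma$. This union is a neighborhood of $\sigma$.

To define $R$, triangulate $|K''|\times I$ without new vertices, and extend linearly the identity at one end and $r$ at the other. Then $R(\sigma\times I)\subseteq\sigma$ because $\sigma$ is convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{represent}]
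By simplicial approximation, we may start with a simplicial map $(K_\bullet,J_\bullet)\to(\Lf,\Pln)$. It consists of compatible locally flat families $W_\sigma$ over the simplices of $K$, which are planar for $\sigma\in J$. Their union is a closed PL subspace $W\subseteq|K|\times\R^N$. Take $R$ and $r$ from Lemma \ref{collar}.

Over each prism $\sigma\times I$, the pull-back $R^*W$ is a pull-back of $W_\sigma$. As in \S\ref{sec.conc}, it therefore defines a homotopy of maps of pairs, from the given map to the map defined by $r^*W$. Over a neighborhood of each $\sigma$, the subspace $r^*W$ is a pull-back of $W_\sigma$. Hence $r^*W$ is a locally flat family over $|K|$, and it is planar near $|J|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ga} S. Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann. of Math. (2) \textbf{173} (2011), 705--768.

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann, and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

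\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. \textbf{14} (2010), 1243--1302.

\bibitem{GL1} M. G\'omez L\'opez, \emph{The homotopy type of the PL cobordism category, I}, Algebr. Geom. Topol. \textbf{25} (2025), 2527--2611.

\bibitem{GL2} M. G\'omez L\'opez, \emph{The homotopy type of the PL cobordism category, II}, Algebr. Geom. Topol. \textbf{25} (2025), 2613--2665; arXiv:2308.04612.

\bibitem{GLK} M. G\'omez L\'opez and A. Kupers, \emph{The homotopy type of the topological cobordism category}, Doc. Math. \textbf{27} (2022); arXiv:1810.05277.

\bibitem{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hat} A. Hatcher, \emph{A short exposition of the Madsen-Weiss theorem}, arXiv:1103.5223.

\bibitem{Hu1} J. F. P. Hudson, \emph{Extending piecewise-linear isotopies}, Proc. London Math. Soc. (3) \textbf{16} (1966), 651--668.

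\bibitem{Hu2} J. F. P. Hudson, \emph{Piecewise linear topology}, W. A. Benjamin, 1969.

\bibitem{Kan} D. M. Kan, \emph{On c.s.s. complexes}, Amer. J. Math. \textbf{79} (1957), 449--476.

\bibitem{Kl} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{KL1} N. H. Kuiper and R. K. Lashof, \emph{Microbundles and bundles. I}, Invent. Math. \textbf{1} (1966), 1--17.

\bibitem{KL2} N. H. Kuiper and R. K. Lashof, \emph{Microbundles and bundles. II}, Invent. Math. \textbf{1} (1966), 243--259.

\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Ze} E. C. Zeeman, \emph{Unknotting combinatorial balls}, Ann. of Math. (2) \textbf{78} (1963), 501--526.

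\end{thebibliography}

\end{document}
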